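\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\flag}{\mathbb{F}}
\newcommand{\gtwo}{\ensuremath{\mathrm{G}_2}}
\newcommand{\SU}{\ensuremath{\mathrm{SU}(3)}}
\newcommand{\asd}{\Lambda^2_-\CP^2}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\cone}{C_{\mathrm{tf}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\abs}[1]{\lvert#1\rvert}
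\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Complete SU(3)-invariant steady Laplacian solitons]
{Complete SU(3)-invariant steady solitons in Laplacian flow:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haskins and Nordstr\"om classified the complete \SU-invariant steady solitons of Bryant's Laplacian flow with principal orbit $\SU/\T^2$. Up to scale and discrete symmetries, the solitons that close smoothly on the zero section of $\asd$ form a ray. An initial interval of this ray consists of complete asymptotically conical solitons, the far endpoint of the interval is an explicit soliton with exponential volume growth, and all the remaining solitons are incomplete.

We give a short proof of this classification, including the asymptotic geometry in each case. One inequality separates the three cases, and each case is then settled by integrating scalar differential inequalities. The proof needs no classification of soliton ends, no linearisation at the cone and no computation of power series coefficients. It also derives the explicit soliton from its initial data and gives an explicit upper bound for the extinction time of every incomplete one.
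\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Steady Laplacian solitons}
Bryant's Laplacian flow \cite{Bryant} deforms a closed \gtwo-structure $\varphi$ on a $7$-manifold by $\partial_s\varphi=\Delta_\varphi\varphi$. A \emph{steady soliton} is a pair $(\varphi,X)$, where $X$ is a vector field and
\begin{equation}\label{eq:soliton}
d\varphi=0,\qquad \Delta_\varphi\varphi=\mathcal{L}_X\varphi .
\end{equation}
It describes a solution of the flow that moves only by diffeomorphisms. A torsion-free \gtwo-structure with $X=0$ is called a \emph{trivial} steady soliton. The Bryant--Salamon structure \cite{BS} on the bundle $\asd$ of anti-self-dual $2$-forms is a complete example, and it is invariant under \SU.

\subsection{Cohomogeneity-one steady solitons}
The principal orbit of \SU\ on $\asd$ is the flag manifold $\flag=\SU/\T^2$. Cleyton and Swann \cite{CS} described the closed invariant \gtwo-structures with this principal orbit. Such a structure is given by three positive functions $f_1,f_2,f_3$ of the arclength $t$ normal to the orbits, and an invariant vector field has the form $X=u(t)\,\partial_t$. The choice $f_i=\frac12t$ gives the unique invariant torsion-free cone $\cone$.

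Haskins and Nordstr\"om \cite{HN} studied the soliton equations in this setting, for shrinkers and expanders as well as steady solitons; the non-steady theory is continued in \cite{HJN}. They showed that the steady solitons that are smooth near the zero section $\{t=0\}$ form a family $\sol_{b,c}$. Here $b=f_2(0)=f_3(0)>0$ is the size of the zero section and $c\in\R$ measures the torsion along it. The pair $(b,c)$ scales like a length, and changing the sign of $c$ exchanges $f_2$ and $f_3$. Their principal result, \cite[Theorem G]{HN}, determines the global behaviour of every member of the family. The purpose of this paper is to give a simpler proof of that result.

\subsection{Main result of the paper}
We call $\varphi$ \emph{asymptotically conical (AC) with rate $-\nu$} if the complement of a compact set can be identified with an end $\{r>r_0\}$ of $\cone$ in such a way that $\abs{\nabla^k(\varphi-\varphi_{\cone})}=O(r^{-\nu-k})$ for all $k\ge0$. Norms and derivatives are those of the cone. By \emph{discrete symmetries} we mean $\varphi\mapsto-\varphi$ and the action of the Weyl group of \SU\ on $\flag$.

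\begin{mtheorem}[Haskins--Nordstr\"om]\label{thm:main}
For $b>0$ and $c\in\R$ there is a unique maximal smoothly-closing \SU-invariant steady soliton $\sol_{b,c}$, defined on a region $\{t<t_*\}\subseteq\asd$, and it is a gradient soliton. If $c^2\le\frac92b^2$ it is complete and defined on all of $\asd$. If $c^2>\frac92b^2$ it is incomplete. Moreover:
\begin{enumerate}
\item Up to discrete symmetries, every complete \SU-invariant steady soliton with principal orbit $\flag$ is one of the $\sol_{b,c}$ with $c^2\le\frac92b^2$.
\item $\sol_{b,0}$ is the trivial soliton on the Bryant--Salamon manifold. It is AC to $\cone$ with rate $-4$.
\item If $0<c^2<\frac92b^2$, then $\sol_{b,c}$ is nontrivial and AC to $\cone$ with rate $-1$, and with no better rate.
\item If $c^2=\frac92b^2$, then up to scale and the sign of $c$ the soliton is
\begin{equation}\label{eq:explicit}
f_1=2\sinh\tfrac t2,\qquad f_2^2=1+e^t,\qquad f_3^2=1+e^{-t},\qquad u=\tanh\tfrac t2 .
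\end{equation}
This soliton has exponential volume growth, and its scalar curvature tends exponentially to $-3$.
\item If $c^2>\frac92b^2$ and (without loss of generality) $c>0$, then
\begin{equation}\label{eq:lifetime}
t_*\le\frac{2c}{3}\artanh\frac{3b}{\sqrt2\,c}<\infty .
\end{equation}
As $t\to t_*$, the ratio $f_1/f_2$ stays bounded above and below, $f_1$ and $f_2$ tend to $\infty$, and $f_3\to0$ with $(f_3^2)'\to-\frac23c$. In particular $f_3=O(\sqrt{t_*-t})$. The scalar curvature tends to $-\infty$.
\end{enumerate}
\end{mtheorem}

Setting $b=1$ gives \cite[Theorem G]{HN}, together with the descriptions of the three types of end to which that statement refers. The bound \eqref{eq:lifetime} appears to be new.

The proof in \cite{HN} first establishes a trichotomy for the forward evolution of an arbitrary invariant steady soliton \cite[Theorem F]{HN}. It then uses two functions $\Lambda$ and $D$ to decide which alternative holds for $\sol_{b,c}$. We keep these two functions, but we show that they control the solution directly, so that the trichotomy is not needed. Normalise $c=3$. The key step is the inequality
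\[
(\Lambda-D)(D-1)\ge0,
\]
which holds for every $b$. It forces $\Lambda-1$ to keep the sign of its initial value $2b^{-2}-1$. If $\Lambda<1$, a logistic inequality gives $\Lambda=O(t^{-2})$, and this decay makes the end conical. If $\Lambda=1$, the equations can be integrated at sight. If $\Lambda>1$, a Riccati inequality makes $\Lambda$ blow up in finite time.

\subsection{Organisation of the paper}
Section~\ref{s:ODE} writes the steady soliton equations as three first-order equations for the coefficients of $*\varphi$. Section~\ref{s:closing} constructs the family $\sol_{b,c}$ and shows that it contains every complete soliton. Section~\ref{s:AC} proves that quadratic decay of the torsion implies conical asymptotics. Section~\ref{s:complete} proves the key inequality and deduces Theorem~\ref{thm:main}. Section~\ref{s:comparison} compares the argument with that of \cite{HN} and lists the ideas taken from there.

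No result of \cite{HN} is assumed. Besides standard facts about closed \gtwo-structures and cohomogeneity-one actions, we quote only the Cleyton--Swann description of the invariant structures, the existence of the Bryant--Salamon structure and the classical Briot--Bouquet theorem.

\section{The ODE system for invariant steady solitons}\label{s:ODE}

In this section we recall the invariant closed \gtwo-structures and derive the ODE system used in the rest of the paper. Throughout, $(ijk)$ is a cyclic permutation of $(123)$.

\subsection{Invariant closed structures}
The torsion of a closed \gtwo-structure $\varphi$ is the unique $2$-form $\tau$ with
\begin{equation}\label{eq:torsion}
\tau\wedge*\varphi=0,\qquad d{*\varphi}=\tau\wedge\varphi .
\end{equation}
It satisfies $\Delta_\varphi\varphi=d\tau$ and $\Scal=-\frac12\abs\tau^2$ \cite{Bryant}. For closed $\varphi$, equation \eqref{eq:soliton} therefore says that $\tau-X\hook\varphi$ is closed.

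The following facts are taken from \cite[\S5]{CS}. The isotropy representation of $\flag$ is a sum of three inequivalent irreducible planes, with invariant metrics $g_i$ and area forms $\omega_i$. In particular $\flag$ has no nonzero invariant vector fields. The $\omega_i$ span the invariant $2$-forms, and the invariant $3$-forms have a basis $\alpha,\beta$ such that
\[
d\omega_i=\tfrac12\alpha,\qquad d\alpha=0,\qquad d\beta=-2\sum_i\omega_j\wedge\omega_k,\qquad
\omega_i^2=\omega_i\wedge\alpha=\omega_i\wedge\beta=0 .
\]
For a triple $f$ of positive functions on an interval $I$, put
\[
P=f_1f_2f_3,\qquad q_i=f_j^2f_k^2 .
\]
The $q_i$ determine $f$, since $P=(q_1q_2q_3)^{1/4}$ and $f_i^2=P^2/q_i$. The triple defines a \gtwo-structure $\varphi_f$ on $I\times\flag$, with metric $dt^2+\sum f_i^2g_i$, by
\[
\varphi_f=\sum_i f_i^2\,\omega_i\wedge dt+P\alpha,\qquad
*\varphi_f=\sum_i q_i\,\omega_j\wedge\omega_k+P\beta\wedge dt .
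\]
It is closed if and only if
\begin{equation}\label{eq:closed}
2P'=f_1^2+f_2^2+f_3^2 .
\end{equation}
Every closed invariant \gtwo-structure has this form on its principal orbits, after possibly changing the signs of $\varphi$ and $t$. The volume of an orbit is a constant multiple of $P^2$. By \eqref{eq:closed} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:growth}
(P^{1/3})'\ge\tfrac12 .
\end{equation}

\subsection{The steady system}

\begin{prop}\label{prop:ODE}
The pair $(\varphi_f,u\,\partial_t)$ is a steady soliton if and only if there is a constant triple $\bc=(c_1,c_2,c_3)$ with sum zero such that
\begin{equation}\label{eq:system}
q_i'=2P-\sigma_iq_i,\qquad\text{where}\quad \sigma_i=u+\frac{c_i}{f_i^2}\quad\text{and}\quad u=-\frac13\sum_l\frac{c_l}{f_l^2}.
\end{equation}
In that case $\tau=\sum\sigma_if_i^2\omega_i$, $\abs\tau^2=\sum\sigma_i^2$ and $\tau-X\hook\varphi_f=\sum c_i\omega_i$.
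\end{prop}

\begin{proof}
Write an invariant $2$-form as $\tau=\sum\sigma_if_i^2\omega_i$. We have
\[
d{*\varphi_f}=\sum_i(q_i'-2P)\,\omega_j\wedge\omega_k\wedge dt,\qquad
\tau\wedge\varphi_f=\sum_i(\sigma_j+\sigma_k)q_i\,\omega_j\wedge\omega_k\wedge dt .
\]
So \eqref{eq:torsion} holds exactly when $\sum\sigma_i=0$ and $q_i'=2P-\sigma_iq_i$. These equations imply \eqref{eq:closed}, because
\[
4P'/P=\sum q_i'/q_i=2P\sum q_i^{-1}=2P^{-1}\sum f_i^2 .
\]
Next, $\tau-X\hook\varphi_f=\sum c_i\omega_i$ with $c_i=(\sigma_i-u)f_i^2$. This form is closed exactly when the $c_i$ are constant with sum zero. Finally, $\sum\sigma_i=0$ is equivalent to the stated formula for $u$.
\end{proof}

For fixed $\bc$, \eqref{eq:system} is an analytic ODE for $q$ in the positive octant. Since $f_i^2=P^2/q_i$, its solutions satisfy
\begin{equation}\label{eq:logf}
(\log f_i^2)'=\sigma_i+\frac{f_j^2+f_k^2-f_i^2}{P}.
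\end{equation}
The system is unchanged by the scaling $(t,f,\bc)\mapsto\mu(t,f,\bc)$ and by simultaneous permutations of the $f_i$ and $c_i$. A torsion-free cone has $q_i'=2P$ with each $q_i$ a multiple of $t^4$, which forces $f_i=\frac12t$. This is the cone $\cone$.

\section{Smooth extension over the singular orbit}\label{s:closing}

This section constructs the solitons $\sol_{b,c}$ and shows that there are no other candidates for a complete soliton. As usual in cohomogeneity one \cite{EW}, the construction is a singular initial value problem. In the variables $q_i$ its singular part can be read off at once.

\subsection{The boundary conditions}
We use the following results of \cite[\S\S7, 9, 10]{CS}. If a manifold with principal orbit $\flag$ has an orbit of lower dimension, then that orbit is $\CP^2$, and it has a neighbourhood equivariantly diffeomorphic to $\asd$. Place it at $t=0$. After applying an element of the Weyl group, the collapsing coefficient is $f_1$. Then $\varphi_f$ extends smoothly over $\CP^2$ if and only if the $f_i$ extend smoothly across $t=0$ with
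\begin{equation}\label{eq:bc}
f_1(-t)=-f_1(t),\qquad f_1'(0)=1,\qquad f_2(-t)=f_3(t),\qquad b:=f_2(0)>0 .
\end{equation}
The radial field $u\,\partial_t$ is smooth when $u$ extends to a smooth odd function.

For a soliton that closes smoothly, the form $\sum c_i\omega_i=\tau-X\hook\varphi$ is smooth, so its squared norm $\sum c_i^2f_i^{-4}$ is bounded near $t=0$. Hence
\begin{equation}\label{eq:c}
\bc=(0,c,-c)\quad\text{for some } c\in\R .
\end{equation}
The coefficient of $\omega_2$ in $\tau$ tends to $c$ as $t\to0$, so $b$ and $c$ are the parameters used in \cite{HN}.

\subsection{Smoothly-closing solitons}

\begin{theorem}[Briot--Bouquet; see {\cite[Proposition 2.1]{Rong}}]\label{thm:BB}
Let $\Phi(t,y)$ be an $\R^n$-valued analytic function near $(0,y_0)\in\R\times\R^n$ with $\Phi(0,y_0)=0$. Suppose that no eigenvalue of $\partial_y\Phi(0,y_0)$ is a positive integer. Then $ty'=\Phi(t,y)$, $y(0)=y_0$, has a unique analytic solution near $t=0$.
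\end{theorem}

This is also the only smooth solution on an interval $[0,\epsilon)$. Indeed, the eigenvalue condition determines the Taylor series of a smooth solution, so the difference $w$ of two solutions vanishes to infinite order at $0$. Also $t\abs{w'}\le C\abs w$ for small $t$. Thus $t^{-C}\abs w$ is nonincreasing and tends to $0$ as $t\to0$, so $w=0$.

\begin{prop}\label{prop:closing}
For each $b>0$ and $c\in\R$ there is a unique maximal solution of \eqref{eq:system}, on an interval $(0,t_*)$, that satisfies \eqref{eq:bc} and \eqref{eq:c}. It defines a smooth gradient steady soliton $\sol_{b,c}$ on $\{t<t_*\}\subseteq\asd$.
\end{prop}

\begin{proof}
Put $(q_1,q_2,q_3)=(y_1,t^2y_2,t^2y_3)$ and $p=(y_1y_2y_3)^{1/4}$. Then
\begin{equation}\label{eq:fy}
P=tp,\qquad f_1=tp\,y_1^{-1/2},\qquad f_2=p\,y_2^{-1/2},\qquad f_3=p\,y_3^{-1/2}.
\end{equation}
If \eqref{eq:bc} holds, then $y$ is smooth up to $t=0$ and $y(0)=y_0:=(b^4,b^2,b^2)$. Since $c_1=0$, the functions $u$ and $\sigma_i$ involve only $f_2$ and $f_3$, so they are analytic functions of $y$. The system \eqref{eq:system} becomes
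\begin{equation}\label{eq:y}
ty_1'=t(2tp-\sigma_1y_1),\qquad ty_l'=2(p-y_l)-t\sigma_ly_l\quad(l=2,3).
\end{equation}
At $(0,y_0)$ the right-hand side vanishes. The first row of its Jacobian is zero and the lower right $2\times2$ block is $\frac12\left(\begin{smallmatrix}-3&1\\1&-3\end{smallmatrix}\right)$, so the eigenvalues are $0,-1,-2$. Theorem~\ref{thm:BB} gives a unique solution.

Exchanging $y_2$ and $y_3$ sends $(\sigma_1,\sigma_2,\sigma_3)$ to $-(\sigma_1,\sigma_3,\sigma_2)$. Hence \eqref{eq:y} is invariant under $(t,y_1,y_2,y_3)\mapsto(-t,y_1,y_3,y_2)$. By uniqueness, $y_1$ is even and $y_2(-t)=y_3(t)$. Now \eqref{eq:fy} gives \eqref{eq:bc}, and $u=\sigma_1$ is odd. So $X$ is the gradient of the smooth function $\int_0^tu$.
\end{proof}

The function $t$ is the distance from the zero section, so $\sol_{b,c}$ is complete if and only if $t_*=\infty$. Uniqueness shows that $\sol_{\mu b,\mu c}$ is a rescaling of $\sol_{b,c}$, and that $\sol_{b,-c}$ is obtained by exchanging $f_2$ and $f_3$. Integrating \eqref{eq:growth} gives
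\begin{equation}\label{eq:Plower}
P\ge\tfrac18t^3 .
\end{equation}

\begin{prop}\label{prop:all}
Up to discrete symmetries, every complete \SU-invariant steady soliton with principal orbit $\flag$ is one of the $\sol_{b,c}$, with $t_*=\infty$.
\end{prop}

\begin{proof}
Follow a geodesic normal to the orbits. By \eqref{eq:growth} it cannot remain among the principal orbits for all negative $t$, so it meets a non-principal orbit. At a non-principal orbit of dimension six, $P$ would extend to a positive even function of the distance to that orbit, contradicting \eqref{eq:growth}. At an orbit of lower dimension $P\to0$, and by \eqref{eq:growth} this can happen only as $t$ decreases. So the orbit space is $[0,\infty)$, with a lower-dimensional orbit at $t=0$. Then \eqref{eq:bc} and \eqref{eq:c} hold, and Proposition~\ref{prop:closing} applies.
\end{proof}

\section{Forward-completeness and AC ends}\label{s:AC}

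When the torsion vanishes, the three functions $q_i$ have the same derivative. The next lemma says that they still have the same growth when the torsion is small. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants.

\begin{lemma}\label{lem:AC}
Let $q$ be a forward-maximal solution of \eqref{eq:system} on $[t_1,t_*)$, where $t_1>0$.
\begin{enumerate}
\item If the $\sigma_i$ are integrable on $[t_1,t_*)$, then $t_*=\infty$ and $q_i\asymp t^4$. In particular, if the $\sigma_i$ are bounded, then $t_*=\infty$.
\item If $t_*=\infty$ and $\sigma_i=O(t^{-2})$, then $f_i/t\to\frac12$ and $\varphi_f$ is AC to $\cone$ with rate $-1$. If $\bc=0$, it is AC with rate $-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $q_i'+\sigma_iq_i=2P$ as a linear equation for $q_i$. Its integrating factor is bounded above and below, so
\[
q_i\asymp R:=1+\int_{t_1}^t2P .
\]
Then $R'=2(q_1q_2q_3)^{1/4}\asymp R^{3/4}$, that is, $(R^{1/4})'\asymp1$. Hence $q_i\asymp R\asymp t^4$. If $t_*$ were finite, $q$ would stay in a compact subset of the positive octant, contradicting maximality. The last assertion follows because a bounded function on a finite interval is integrable.

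(ii) Let $\nu=4$ if $\bc=0$, and $\nu=1$ otherwise. By (i), the derivative $(q_i-q_j)'=\sigma_jq_j-\sigma_iq_i$ is $O(t^2)$, and it vanishes if $\bc=0$. Therefore
\[
f_j^2/f_i^2=q_i/q_j=1+O(t^{-\nu}).
\]
Put $\rho=P^{1/3}$ and $\epsilon_i=\log(f_i/\rho)$. The $\epsilon_i$ are $O(t^{-\nu})$ and sum to zero, so \eqref{eq:closed} gives
\[
\rho'=\tfrac16\sum e^{2\epsilon_i}=\tfrac12+O(t^{-2\nu}).
\]
The error is integrable. Hence $\rho=\frac12r+O(r^{1-2\nu})$, where $r=t+t_0$ for a suitable constant $t_0$. It follows that $h_i:=2f_i/r=1+O(r^{-\nu})$.

It remains to estimate derivatives. Equation \eqref{eq:logf} has the form $f'=G(f,\bc)$, where $G$ is smooth and homogeneous of degree zero, and $G_i((1,1,1),0)=\frac12$. With $\gamma=2\bc/r$ it becomes
\[
r\partial_rh=2G(h,\gamma)-h,\qquad r\partial_r\gamma=-\gamma .
\]
This system is autonomous in $\log r$, and $(h,\gamma)$ lies within $O(r^{-\nu})$ of its stationary point $((1,1,1),0)$. For $m\ge1$, $(r\partial_r)^mh$ is a smooth function of $(h,\gamma)$ that vanishes at this point, so it is $O(r^{-\nu})$. Since
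\[
\varphi_f-\varphi_{\cone}=\sum_i(h_i^2-1)\,\tfrac14r^2\,\omega_i\wedge dr+(h_1h_2h_3-1)\,\tfrac18r^3\alpha,
\]
these are the required estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $c=0$, then $u=\sigma_i=0$. So $\sol_{b,0}$ is trivial, and by Lemma~\ref{lem:AC} it is complete and AC with rate $-4$. The Bryant--Salamon structure on $\asd$ is a complete invariant trivial soliton. By Proposition~\ref{prop:all} and scaling, it is $\sol_{b,0}$.
\end{proof}

\section{Complete and incomplete steady solitons}\label{s:complete}

We now treat $c\ne0$. By scaling and exchanging $f_2$ and $f_3$, we may assume throughout this section that $c=3$. The cases (iii), (iv) and (v) of Theorem~\ref{thm:main} then correspond to $b^2>2$, $b^2=2$ and $b^2<2$. We first prove the key inequality and then take the three cases in turn.

\subsection{The key inequality}
Following \cite[\S9]{HN}, we consider
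\[
\Lambda=\frac1{f_2^2}+\frac1{f_3^2},\qquad D=\frac{f_2^2-f_3^2}{P},\qquad F=\frac{f_1^2}{P}=\frac P{q_1},
\]
and we also put $\theta=\log(f_2/f_3)$. By \eqref{eq:bc} all four functions are smooth on $[0,t_*)$, with $\Lambda(0)=2/b^2$ and $F(0)=\theta(0)=0$. The definitions in \eqref{eq:system} give
\begin{equation}\label{eq:sigma}
\sigma_1=u=\frac1{f_3^2}-\frac1{f_2^2}=FD=\Lambda\tanh\theta,\qquad
\sigma_2=\frac{3\Lambda-u}2,\qquad \sigma_3=-\frac{3\Lambda+u}2 .
\end{equation}
Hence
\begin{equation}\label{eq:scal}
\abs{\sigma_i}\le2\Lambda,\qquad \Scal=-\tfrac12\abs\tau^2=-\tfrac34(3\Lambda^2+u^2).
\end{equation}
In particular $\sol_{b,3}$ is nontrivial. Since $\sigma_2>0>\sigma_3$, the function $q_3-q_2=f_1^2(f_2^2-f_3^2)$ increases from its initial value $0$. So $f_2>f_3$ and $u>0$ for $t>0$.

From \eqref{eq:system}, \eqref{eq:closed} and \eqref{eq:logf} respectively,
\begin{equation}\label{eq:basic}
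(\log q_1)'=2F-u,\qquad (\log P)'=\frac F2+\frac{\Lambda}{2F},\qquad \theta'=\tfrac32\Lambda-D .
\end{equation}
Differentiating $\Lambda=2q_1^{-1/2}\cosh\theta$ and $D=2q_1^{1/2}P^{-1}\sinh\theta$ gives
\[
\Lambda'=\bigl(\tfrac12u-F\bigr)\Lambda+u\theta',\qquad
D'=\frac12\Bigl(F-u-\frac\Lambda F\Bigr)D+\frac\Lambda F\,\theta' .
\]
Now substitute for $\theta'$, use $u=FD$, and set
\[
W=(\Lambda-D)(D-1).
\]
The result is
\begin{align}
\Lambda'&=u(\Lambda-1)+FW=-F\bigl(\Lambda(1-\Lambda)+(\Lambda-D)^2\bigr),\label{eq:L}\\
D'&=\frac{3\Lambda}{2F}(\Lambda-D)-\frac u2(D-1).\label{eq:D}
\end{align}
(Both expressions in \eqref{eq:L} equal $F(2D\Lambda-\Lambda-D^2)$.)

\begin{lemma}\label{lem:key}
For every $b>0$ we have $W\ge0$ on $[0,t_*)$; that is, $D$ lies between $1$ and $\Lambda$. Moreover, $\Lambda-1$ vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:D} by $F$ and letting $t\to0$ gives $D(0)=\Lambda(0)$, so $W(0)=0$. For $t>0$, equations \eqref{eq:L} and \eqref{eq:D} give
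\begin{align*}
W'&=(D-1)\Lambda'+\bigl((\Lambda-D)-(D-1)\bigr)D'\\
&=\frac{3\Lambda}{2F}(\Lambda-D)^2+\frac{3u}2(D-1)^2+\Bigl(\frac{3u}2-F-\frac{3\Lambda}{2F}\Bigr)W .
\end{align*}
As $u$, $F$ and $\Lambda$ are positive, $W'\ge\frac32uW$ wherever $W<0$. So the function $W\exp(-\frac32\int_0^tu)$ starts at $0$ and is nondecreasing wherever it is negative. It is therefore never negative.

It follows that $0\le W\le(\Lambda-1)^2$. By \eqref{eq:L},
\[
\abs{\Lambda'}\le\bigl(u+F\abs{\Lambda-1}\bigr)\abs{\Lambda-1},
\]
and the coefficient in brackets is continuous on $[0,t_*)$. Gronwall's inequality proves the second claim.
\end{proof}

\subsection{Complete solitons}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $b^2>2$. By Lemma~\ref{lem:key}, $\Lambda<1$ and $D\le1$ throughout. The $\sigma_i$ are bounded by \eqref{eq:scal}, so $t_*=\infty$ by Lemma~\ref{lem:AC}(i). The second expression in \eqref{eq:L}, together with \eqref{eq:basic} and $u\ge0$, gives
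\[
\Bigl(\log\frac\Lambda{1-\Lambda}\Bigr)'\le-F\le-\tfrac12(\log q_1)' .
\]
Hence $\Lambda\le Cq_1^{-1/2}$ for a constant $C$. On the other hand, \eqref{eq:Plower} gives
\[
q_1'=(2-D)P\ge\tfrac18t^3 .
\]
So $\Lambda=O(t^{-2})$, and by \eqref{eq:scal} and Lemma~\ref{lem:AC}(ii) the soliton is AC to $\cone$ with rate $-1$.

Since $f_i/t\to\frac12$, we now have $t^2\Lambda\to8$, and so $\abs\tau\asymp t^{-2}$. A structure that is AC to the torsion-free cone with rate $-\nu$ has $\abs\tau=O(t^{-\nu-1})$. The rate $-1$ therefore cannot be improved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $b^2=2$. By Lemma~\ref{lem:key}, $\Lambda\equiv D\equiv1$, and $t_*=\infty$ by Lemma~\ref{lem:AC}(i). Then $\theta'=\frac12$ by \eqref{eq:basic}, so
\[
f_2^2=e^tf_3^2,\qquad f_2^{-2}+f_3^{-2}=1,\qquad P=f_2^2-f_3^2,\qquad u=\tanh\tfrac t2 .
\]
Solving these equations gives \eqref{eq:explicit}, with $P=2\sinh t$. The region $\{t\le R\}$ has volume proportional to $\int_0^RP^2$, which grows like $e^{2R}$. Because the zero section is compact, so does the volume of a geodesic ball of radius $R$. Finally, \eqref{eq:scal} gives $\Scal=-\frac94-\frac34\tanh^2\frac t2$, which tends exponentially to $-3$.
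\end{proof}

\subsection{Incomplete solitons}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
Let $b^2<2$. By Lemma~\ref{lem:key}, $\Lambda>1$ and $1\le D\le\Lambda$ throughout. Then $\theta'=\frac32\Lambda-D\ge\frac12$, so $u\ge\Lambda\tanh\frac t2$ by \eqref{eq:sigma}. Since $W\ge0$, the first expression in \eqref{eq:L} gives the Riccati inequality
\[
\Lambda'\ge\Lambda(\Lambda-1)\tanh\tfrac t2 .
\]
This says that $(\log(1-\Lambda^{-1}))'\ge(\log\cosh^2\frac t2)'$. Integrating from $0$,
\[
1>1-\Lambda^{-1}\ge\bigl(1-\tfrac12b^2\bigr)\cosh^2\tfrac t2\qquad\text{on }[0,t_*).
\]
Hence $t_*\le2\artanh(b/\sqrt2)$, which is \eqref{eq:lifetime} for $c=3$.

It remains to describe the singularity. The function $\Lambda$ is increasing, and it is unbounded by Lemma~\ref{lem:AC}(i) and \eqref{eq:scal}. So $\Lambda\to\infty$ and $\Scal\to-\infty$ as $t\to t_*$. Also $f_3^2\le2/\Lambda\to0$, whereas $f_2^2\ge DP\ge\frac18t^3$. By \eqref{eq:logf},
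\[
\Bigl(\log\frac{f_1^2}{f_2^2}\Bigr)'=-\frac3{f_2^2}+\frac{2(f_2^2-f_1^2)}{P}.
\]
The first term on the right is bounded near $t_*$, and the second has the opposite sign to $\log(f_1^2/f_2^2)$. So $f_1/f_2$ is bounded above and below near $t_*$. Since $f_1f_2=P/f_3\to\infty$, both $f_1$ and $f_2$ tend to $\infty$. Using \eqref{eq:logf} once more,
\[
(f_3^2)'=-2-\frac{f_3^2}{f_2^2}+f_3\Bigl(\frac{f_1}{f_2}+\frac{f_2}{f_1}\Bigr)-\frac{f_3^4}{P}\longrightarrow-2 .
\]
Rescaling by $c/3$ gives the statement for general $c>0$.
\end{proof}

Parts (ii)--(v) show that $t_*=\infty$ exactly when $c^2\le\frac92b^2$. Part (i) now follows from Proposition~\ref{prop:all}, and the existence and uniqueness statement is Proposition~\ref{prop:closing}. This completes the proof of Theorem~\ref{thm:main}.

\section{Comparison with the original proof}\label{s:comparison}

Section and theorem numbers in \cite{HN} refer to its revised version.

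\subsection*{Ideas taken from earlier work}
The variables $q_i$ occur in the coclosed equations of Cleyton and Swann \cite[\S\S5--6]{CS}, which are \eqref{eq:system} with $\bc=0$ when $\varphi$ is also closed. The following are due to Haskins and Nordstr\"om:
\begin{itemize}
\item the use of the conserved quantities $c_i$ to obtain a system of three equations \cite[\S8.1]{HN};
\item the volume argument in Proposition~\ref{prop:all}, which they base on \cite{CS};
\item the functions $\Lambda$, $D$, $F$ and their evolution equations, together with the forward invariance of the regions $\Lambda<1$, $\Lambda<D<1$ and $\Lambda>D>1$ \cite[\S9]{HN};
\item the description of a finite-time singularity through the equations for $f_1/f_2$ and $f_3^2$ \cite[\S8.3]{HN}.
\end{itemize}

\subsection*{Steps that are no longer needed}
The local existence theorem in \cite[\S\S5--6]{HN} passes through a constrained first-order system in six variables and a five-dimensional singular initial value problem. Here the conserved quantities are used from the outset, and the local problem is \eqref{eq:y}.

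In \cite[\S9]{HN} the critical soliton is found from numerical experiments and series expansions. Series coefficients are also used to show that the solutions beyond it enter the region $\Lambda>D>1$. Lemma~\ref{lem:key} starts on the singular orbit itself and treats all values of $b$ together. The threshold $c^2=\frac92b^2$ is then just the condition $\Lambda(0)=1$.

Finally, \cite{HN} converts information about $\Lambda$ into geometry through the trichotomy of its Section 8. That in turn rests on a scale-normalised system and the stability of its fixed point \cite[\S7]{HN}. Here Lemma~\ref{lem:AC} and the logistic and Riccati inequalities of Section~\ref{s:complete} replace both steps. The longer route of \cite{HN} also gives information about non-steady solitons and about steady solitons that do not close smoothly. Theorem~\ref{thm:main} does not require that information, and we have not reproved it.

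\end{document}
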